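\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Reg}{Reg}

\title{Optimal Online Convex Optimization in High Dimensions\\ under Differential Privacy Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
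\maketitle

\begin{abstract}
In online convex optimization, a learner publishes a decision in every round and is compared with the best fixed decision in hindsight. We study this problem when the whole sequence of decisions must be $(\eps,\delta)$-differentially private. The losses are Lipschitz on the unit ball of $\R^d$ and are chosen by an oblivious adversary.

We show that for $d\ge \eps T$ and polynomially small $\delta$, the minimax regret over $T$ rounds is $\min\{T,(dT/\eps^2)^{1/3}\}$ up to logarithmic factors. For $d=T$ and constant $\eps$ this is $T^{2/3}$, where the known bounds were $T^{1/2}$ and $T^{3/4}$. In particular, the offline rate $\sqrt T+\sqrt d/\eps$ cannot be attained online.

The upper bound, of order $\sqrt T+(dT/\eps^2)^{1/3}$, holds in every dimension and is attained by a noisy gradient method that replays past losses. The lower bound takes a van Trees argument from federated estimation and applies it to groups of rounds instead of servers.
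\end{abstract}

\section{Introduction}

Many learning systems update a model as records arrive and deploy every intermediate version. A record can then influence all later versions, so a privacy guarantee has to cover the entire sequence. Differentially private online convex optimization, introduced in \cite{JKT12}, is the basic model of this situation. It combines differential privacy (DP) \cite{DMNS06} with regret minimization and makes no distributional assumption on the data.

The offline version of the problem is well understood. With $T$ independent Lipschitz convex losses in dimension $d$, the optimal excess risk multiplied by $T$ is $\sqrt T+\sqrt d/\eps$, up to logarithmic factors \cite{BST14,BFTT19}. The best known regret bounds in the online problem are, again up to logarithmic factors,
\begin{equation}\label{eq:known}
d^{1/4}\sqrt{T/\eps}\qquad\text{and}\qquad \sqrt T+\sqrt d\,T^{1/3}/\eps^{2/3},
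\end{equation}
due to \cite{KMSTTX21} and \cite{AKLT24} respectively. In both, the cost of privacy grows polynomially with the horizon. This leaves two questions open. Is such growth necessary when the losses are fixed in advance? If it is, is either bound in \eqref{eq:known} the right one?

We answer both. Polynomial growth is necessary, neither bound is optimal, and in high dimensions the correct rate is $(dT/\eps^2)^{1/3}$.

Our starting point is the lower bound method of Cai, Chakraborty and Vuursteen \cite{CCV24b} for federated functional mean estimation. Privacy bounds the \emph{trace} of the Fisher information in a transcript by a quantity that involves only the \emph{largest eigenvalue} of the information in one record. They apply this to each server separately, after revealing suitable side information, and charge each server in the van Trees inequality for the tightest of its information bottlenecks. Here the servers become groups of rounds. Some groups carry a direction that the learner must follow. Others carry a hidden constraint that penalizes the noise she needs in order to follow it privately. The first kind forces her sequence of decisions to spread over many dimensions, and the second kind forbids this.

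\subsection{Problem Formulation}

Let $\cX$ be a nonempty closed convex subset of the Euclidean unit ball $\mathbb B\subset\R^d$. An adversary fixes convex $1$-Lipschitz functions $f_1,\dots,f_T:\R^d\to\R$ before play begins. Defining the losses on all of $\R^d$ is no restriction, since a convex $1$-Lipschitz function on $\cX$ extends to one on $\R^d$. In round $t$ the learner outputs $x_t\in\cX$, a measurable function of $f_1,\dots,f_{t-1}$ and her internal randomness. She then observes the whole function $f_t$. Her regret is
\[
\Reg_T=\E\sum_{t=1}^T f_t(x_t)-\min_{u\in\cX}\sum_{t=1}^T f_t(u).
\]

\begin{definition}
A learner is $(\eps,\delta)$-DP if, for all loss sequences $f,f'$ that differ in one round and all measurable $A\subseteq\cX^T$,
\[
\P_f\big((x_1,\dots,x_T)\in A\big)\le e^\eps\,\P_{f'}\big((x_1,\dots,x_T)\in A\big)+\delta .
\]
\end{definition}

The \emph{minimax regret} $\cR_T=\cR_T(d,\eps,\delta)$ is the infimum over $(\eps,\delta)$-DP learners of the supremum of $\Reg_T$ over loss sequences, with $\cX=\mathbb B$. The learner's computation is unrestricted. We have $\cR_T\le 2T$, and appending zero losses shows that $\cR_T$ is nondecreasing in $T$.

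\subsection{Related work}

After \cite{JKT12}, regret $\widetilde O(\sqrt{dT}/\eps)$ was obtained in \cite{ST13}. The first bound in \eqref{eq:known} is that of private follow-the-regularized-leader \cite{KMSTTX21}. A second line of work uses learners that rarely change their decision \cite{AFKT23,AKST23,AKST24,AKLT24}, and leads to the second bound in \eqref{eq:known}. For linear losses, privacy costs only an additive term that is polylogarithmic in $T$ \cite{AS17}.

Known lower bounds in which the cost of privacy grows with the horizon concern other settings. They apply to adaptive adversaries \cite{AFKT23,LY26}, to a class of rarely switching learners \cite{AKLT24}, or to continual release, where every output must be accurate for the current prefix of the data \cite{JRSS23}. For online classification, lower bounds polylogarithmic in $T$ are known; see \cite{San26} and the references there. To our knowledge, no lower bound polynomially larger than the offline rate was known for the problem studied here.

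The contraction of Fisher information that we use comes from \cite{CCV24a,CCV24b}. It builds on \cite{GL95,BCO20} and is closely related to fingerprinting and score attacks \cite{BUV14,CWZ23}. Such arguments were applied to Gaussian covariances in \cite{KMS22,Nar23}, and \cite{GLSUZ26} shows that an unknown covariance makes private mean estimation harder. Wall functions that confine an optimizer appear in \cite{BJLLS19}, and a hidden linear tube is used for convex bandits in \cite{RH26}. In those two papers the geometry is hidden by limiting the learner's queries. Our learner sees each loss in full, so privacy alone must prevent her from using it.

Our algorithm is a form of Langevin dynamics, which is a familiar tool in private optimization \cite{GTU23}. Its analysis uses the Wasserstein inequalities of \cite{DMM19} and a reduction for constraints as in \cite{CO18}.

\subsection{Organization of the paper}

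Section~\ref{sec:main} states the minimax bounds and compares the online and offline problems. Section~\ref{sec:method} gives the algorithm and its guarantee. Section~\ref{sec:lower} constructs the hard instance and states the lemmas behind the lower bound. Complete proofs are in the Supplementary Material.

\subsection{Notation, definitions and assumptions}

We assume throughout that $0<\eps\le1$ and $0<\delta\le 1/e$. The letters $c,C$ denote positive universal constants that may change between occurrences, and $d_0$ is a sufficiently large universal constant. The symbols $\widetilde O$ and $\widetilde\Theta$ hide powers of $\log(dT/\delta)$.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The Frobenius norm is $\|\cdot\|_F$ and the nuclear norm, the sum of the singular values, is $\|\cdot\|_*$. For a probability measure $q$, we write $q(f)=\int f\,dq$. The quadratic Wasserstein distance is $W$. For a convex function, $\nabla$ denotes a fixed measurable choice of subgradient, and the subgradient of a sum is the sum of the chosen subgradients.

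\section{Main results}\label{sec:main}

\subsection{Optimal performance when the dimension is high}

Our first theorem determines the minimax regret whenever $d\ge\eps T$. This covers every problem with at least as many parameters as records.

\begin{theorem}\label{thm:main}
Suppose that $d\ge\max\{d_0,\eps T\}$ and $\delta\le\eps^2/d^2$. Let
\[
r_T=\min\Big\{T,\ \Big(\frac{dT}{\eps^2}\Big)^{1/3}\Big\}.
\]
Then
\[
c\,(\log d)^{-6}\,r_T\ \le\ \cR_T\ \le\ C\big(\log(eT)\log(1/\delta)\big)^{1/3}\,r_T .
\]
\end{theorem}

The quantity $\sigma=\sqrt d/\eps$ is the number of records needed to release one $d$-dimensional direction privately. The regret is linear until time $\sigma$. After that it grows as $\sigma^{2/3}T^{1/3}$, whereas the first bound in \eqref{eq:known} is $\sigma^{1/2}T^{1/2}$.

\subsection{Performance in general dimension}

Theorem~\ref{thm:main} is a special case of the following bounds, which hold for every horizon.

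\begin{theorem}\label{thm:general}
For all $d$ and $T$,
\[
\cR_T\le C\sqrt T+C\Big(\frac{dT\log(eT)\log(1/\delta)}{\eps^2}\Big)^{1/3}.
\]
If $d\ge d_0$ and $\delta\le\eps^2/d^2$, then also
\[
\cR_T\ge c\sqrt T+\frac{c}{(\log d)^6}\min\Big\{T,\ \Big(\frac{dT}{\eps^2}\Big)^{1/3},\ \frac{d^{2/3}}{\eps}\Big\}.
\]
\end{theorem}

This combines Theorems~\ref{thm:upper} and~\ref{thm:lower} below with the classical non-private lower bound $c\sqrt T$. To deduce Theorem~\ref{thm:main}, note that $T\le d/\eps$ implies $\sqrt T\le(dT/\eps^2)^{1/3}\le d^{2/3}/\eps$.

Ignoring logarithms, the upper bound improves the privacy term of \cite{AKLT24} by a factor $d^{1/6}$, and that of \cite{KMSTTX21} by a factor $(T/\sigma)^{1/6}$. It gives the non-private rate $\sqrt T$ for $d\le\eps^2\sqrt T$, which was previously known for $d\le(\eps^2\sqrt T)^{2/3}$. In the intermediate range $\eps^2\sqrt T\ll d\ll\eps T$ our two bounds do not match, and we leave the exact rate there open.

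\subsection{Comparison of the online and offline settings}

The rates are easiest to compare when the dimension equals the horizon.

\begin{corollary}
Let $\eps=1$, $d=T$ and $\delta=T^{-2}$. Then $\cR_T=\widetilde\Theta(T^{2/3})$.
\end{corollary}

For these parameters the offline rate is $T^{1/2}$, and the better bound in \eqref{eq:known} is $T^{3/4}$. The gap from the offline rate is present at every privacy level.

\begin{corollary}
Let $d\ge d_0$, $\delta\le\eps^2/d^2$ and $T=\lfloor d/\eps\rfloor$. Then
\[
\cR_T\ \ge\ \frac{c\,d^{1/6}}{(\log d)^6}\Big(\sqrt T+\frac{\sqrt d}{\eps}\Big).
\]
\end{corollary}

The separation is caused by nonlinearity. Adding centered noise to a decision does not change an expected linear loss, but a convex loss can charge for it. An offline learner has to remove the costly part of the noise from a single output. An online learner has to do so again and again, from the same records.

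\section{Methods for Differentially Private Online Convex Optimization}\label{sec:method}

Noisy online gradient descent hides each gradient behind fresh noise, and this noise accumulates in the iterate. We remove it by taking additional gradient steps on the sum of all past losses. Each loss is thus used once with a large weight and then replayed many times with a small weight. With $K$ batches, the two uses have equal privacy cost when the ratio of the weights is $\sqrt K$.

Set
\begin{equation}\label{eq:par1}
\rho=\frac{\eps^2}{16\log(1/\delta)},\qquad \tau=\frac1{d\log(eT)},\qquad \Delta=\frac5{\rho\tau}.
\end{equation}
If $T^2\le\Delta$, the learner plays a fixed point of $\cX$. Otherwise let
\begin{equation}\label{eq:par2}
B=\big\lceil(\Delta^2/T)^{1/3}\big\rceil,\quad K=\lceil T/B\rceil,\quad \Lambda=B\sqrt K,\quad M=4K,\quad \alpha=\frac1{M\sqrt K},\quad N=KM .
\end{equation}
Then $B\le T$. Pad the sequence with zero losses and divide it into $K$ consecutive batches of $B$ rounds. Let $F_0=0$ and
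\[
F_j(x)=\sum_{t\text{ in batch }j}\big(f_t(x)+\operatorname{dist}(x,\cX)\big),\qquad j=1,\dots,K.
\]
The algorithm runs in phases $j=0,\dots,K$ of $M$ steps each. For a step $n$ in phase $j$, that is, for $jM<n\le(j+1)M$, put $\varphi_n=F_j/(M\Lambda)$. Each $\varphi_n$ is convex and $2\alpha$-Lipschitz. Let $\Phi_n=\sum_{i<n}\varphi_i$.

\begin{algorithm}[h]
\caption{Private Online Gradient Descent with Replay}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Losses $f_1,\dots,f_T$ arriving online; parameters \eqref{eq:par1} and \eqref{eq:par2}.
\STATE \textbf{Output:} Decisions $x_1,\dots,x_T$.
\STATE \textbf{Initialization:} Draw $z_1\sim\mathcal N(0,\tau I_d)$.
\STATE \textbf{Updates:} Once $F_j$ is known, run the steps $n$ of phase $j$ with independent $\xi_n\sim\mathcal N(0,I_d)$:
\[
y_n=z_n+\sqrt{\frac{2\alpha\tau}{1-\alpha}}\,\xi_n,\qquad
z_{n+1}=y_n-\nabla\varphi_n(y_n)-\alpha\big(y_n+\nabla\Phi_n(y_n)\big).
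\]
\STATE \textbf{Decisions:} Throughout batch $j+1$, play the projection onto $\cX$ of the average of the $y_n$ from phase $j$.
\end{algorithmic}
\end{algorithm}

Phase $K$ is needed only in the analysis. Privacy follows by composing Gaussian mechanisms.

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg} is $(\eps,\delta)$-DP.
\end{lemma}

The usual regret analysis would pay for the variance of every $\xi_n$, which is too much. Instead we follow the laws of the iterates, so that the entropy created by the noise can be taken into account. Let $\nu_n$ and $p_n$ be the laws of $z_n$ and $y_n$. Let $\mathcal Q$ be the set of probability measures $q$ with finite second moment and $\KL(q\|\nu_1)<\infty$. Define
\[
\cE_n(q)=q(\Phi_n)+\tau\KL(q\|\nu_1),\qquad S_n=\sum_{i<n}p_i(\varphi_i).
\]

\begin{lemma}\label{lem:invariant}
For all $n\le N+M+1$ and $q\in\mathcal Q$,
\[
S_n+\tfrac12W^2(\nu_n,q)\le\cE_n(q)+25 .
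\]
\end{lemma}

This controls the loss of the iterates, but the decisions lag one phase behind them. The next lemma shows that the law of the iterate changes little over a phase, even if the iterate itself moves much further.

\begin{lemma}\label{lem:delay}
It holds that $\frac1N\sum_{s=1}^NW^2(p_s,p_{s+M})\le 23^2/K$.
\end{lemma}

\begin{theorem}\label{thm:upper}
For every $\cX\subseteq\mathbb B$ as above and every loss sequence, the learner of this section is $(\eps,\delta)$-DP and satisfies
\[
\Reg_T\le105\,\bigg(\sqrt T+\Big(\frac{80\,dT\log(eT)\log(1/\delta)}{\eps^2}\Big)^{1/3}\bigg).
\]
\end{theorem}

\begin{remark}
The algorithm uses $O(T^3)$ subgradient evaluations and projections onto $\cX$, and it needs no smoothness. The regret analysis relies on the adversary being oblivious, because it identifies $\E\varphi_n(y_s)$ with $p_s(\varphi_n)$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

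\begin{theorem}\label{thm:lower}
Suppose that $d\ge d_0$ and $\delta\le\eps^2/d^2$. Then, for all $T\ge1$,
\[
\cR_T\ge\frac{c}{(\log d)^6}\min\Big\{T,\ \Big(\frac{dT}{\eps^2}\Big)^{1/3},\ \frac{d^{2/3}}{\eps}\Big\}.
\]
\end{theorem}

\subsection{The hard instance}\label{ssec:instance}

The instance has two parameters, an integer $1\le K\le\min\{T,d^{2/3}\}$ and a number $\beta\ge0$. The notation of Section~\ref{sec:method} is not used here. Set
\[
B=\lfloor T/K\rfloor,\qquad \gamma=\frac1{4\sqrt K},\qquad L=\lceil\log_2d\rceil,\qquad p=\Big\lfloor\frac d{2L^2}\Big\rfloor .
\]
The first $KB$ rounds form $K$ consecutive blocks of length $B$, and any remaining losses are zero. Let $\cK$ be the set of powers of two in $[1,K]$, so that $|\cK|\le L$. Put $\pi_k=\beta\sqrt k$ for $k\in\cK$. We require $\sum_{k\in\cK}\pi_k\le1/2$.

Partition the coordinates into levels $I_0,\dots,I_L$ with $|I_1|=\dots=|I_L|=p$. Let $D$ be the diagonal matrix with entries $2^{l-L}$ on $I_l$. The hidden parameters are independent. They are the \emph{signals} $\theta_1,\dots,\theta_K\sim\mathcal N(0,I_d)$ and Haar distributed orthogonal matrices $Q_k$, $k\in\cK$.

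Each round $t$ of block $j$ independently receives one of the following types.
\begin{itemize}
\item With probability $\pi_k$, it is a \emph{wall round of type $k$}. Its record is $Y_t=G_tDQ_k$, where $G_t$ is a fresh $d\times d$ standard Gaussian matrix, and
\[
\tilde f_t(x)=\|Y_tx\|/\sqrt d .
\]
\item With the remaining probability, it is a \emph{signal round}. Its record is a fresh $Y_t\sim\mathcal N(\theta_j,I_d)$, and
\[
\tilde f_t(x)=\big(\gamma-\ip{Y_t}{x}/\sqrt d\big)_+ .
\]
\end{itemize}
In both cases the actual loss is $f_t=\frac13\tilde f_t\,\one\{\|Y_t\|\le3\sqrt d\}$, which is convex and $1$-Lipschitz.

All walls are nearly flat on a common subspace of dimension at least $d/2$. Projecting $\sum_j\theta_j$ onto this subspace and rescaling gives a point with almost no loss. To describe the learner's loss, let $\bar x_j$ be her average decision in block $j$, and put
\[
h_j=\big(\gamma-\ip{\theta_j}{\bar x_j}/\sqrt d\big)_+,\qquad w_j=\sum_{k\in\cK}\pi_k\|DQ_k\bar x_j\| .
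\]

\begin{lemma}\label{lem:reduction}
Let $d\ge d_0$. If every $(\eps,\delta)$-DP learner satisfies $\sum_{j=1}^K\E(h_j+w_j)\ge K\gamma/2$, then $\cR_T\ge T/(192\sqrt K)$.
\end{lemma}

\subsection{Two information bottlenecks}

Privacy enters only through the next lemma. When the $S_i$ are scores, the trace of the Fisher information in an output $O$ is $\E\|\E[\sum_iS_i\mid O]\|^2$. The lemma is the bound of \cite{CCV24a,CCV24b} on this trace, written in dual form for bounded test functions.

\begin{lemma}\label{lem:contraction}
Let $O$ be the output of an $(\eps,\delta)$-DP algorithm on independent records $Y_1,\dots,Y_m$. Let $S_i=S_i(Y_i)\in\R^r$ be centered with covariance at most $\lambda I_r$, and suppose $\delta\le\eps^2/r$. Then every measurable $\psi$ with $\|\psi\|\le1$ satisfies
\[
\Big|\E\Big\langle\psi(O),\sum_{i=1}^mS_i\Big\rangle\Big|\le4\eps m\sqrt\lambda .
\]
\end{lemma}

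We want to discard the blocks in which the learner pays much for the walls. Such a selection depends on the $Q_k$, so we randomize it to keep its Fisher information small. With independent uniform variables $\omega_j$ on $[0,1]$, define
\begin{equation}\label{eq:selection}
\eta_j=\one\Big\{\omega_j\le\frac{\gamma^2}{\gamma^2+w_j^2}\Big\},\qquad v_j=\eta_j\bar x_j,\qquad V=(v_1,\dots,v_K)\in\R^{d\times K}.
\end{equation}
This choice gives
\begin{equation}\label{eq:selfacts}
\E[\eta_jw_j^2]\le\gamma^2,\qquad \gamma\,\E[1-\eta_j]\le\tfrac12\E w_j .
\end{equation}

The first bottleneck concerns the walls. Write $\kappa=\eps T/\sqrt d$ and $c_1=1/2240$. We choose $\beta$ so that there are somewhat fewer than $\sqrt{kd}/\eps$ records of type $k$. This is too few to release a $k$-dimensional subspace that avoids the steep directions of that wall. The resulting bounds on the singular values of $V$ add up to a bound on its nuclear norm.

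\begin{lemma}\label{lem:walls}
Let $d\ge d_0$, $\delta\le\eps^2/d^2$ and $\beta=c_1/(\kappa L^6)$. Then every $(\eps,\delta)$-DP learner satisfies
\[
\P\big(\|V\|_*>3L^{5/2}/\beta\big)\le1/10 .
\]
\end{lemma}

The geometric spectrum of $D$ is what makes this work. A single record carries a great deal of Fisher information about a rotation that mixes the flat level $I_0$ with the steep level $I_L$. For such rotations Lemma~\ref{lem:contraction} gives nothing useful. We therefore differentiate only along rotations of \emph{adjacent} levels, whose weights differ by a factor of two. The van Trees argument shows that a privately released subspace has nearly the same mass per coordinate on adjacent levels. Passing from $I_0$ to $I_L$ then loses a factor $L$ instead of $2^L$.

The second bottleneck concerns the signals. We split $v_j$ into a part that is well represented by earlier columns of $V$ and a new part. The correlation of the first part with $\theta_j$ is limited because $\theta_j$ is independent of the past. The correlation of the new part is limited by privacy.

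\begin{lemma}\label{lem:signals}
Let $\delta\le\eps^2/d^2$ and $\Gamma>0$. If an $(\eps,\delta)$-DP learner satisfies $\P(\|V\|_*>\Gamma)\le1/10$, then
\[
\sum_{j=1}^K\E(h_j+w_j)\ge\frac45K\gamma-\frac{\Gamma\,(80\eps B+2\sqrt K)}{\sqrt d}.
\]
\end{lemma}

Up to logarithms, Lemma~\ref{lem:walls} allows $\Gamma=\kappa$. The subtracted term in Lemma~\ref{lem:signals} is then small when $K\gg\kappa^{4/3}$ and $\kappa\ll\sqrt d$. Lemma~\ref{lem:reduction} turns this into regret $T/\kappa^{2/3}=(dT/\eps^2)^{1/3}$. The exact choices are made in Section~\ref{ssec:prooflower}.

\begin{thebibliography}{99}\small
\bibitem{AKST23} N. Agarwal, S. Kale, K. Singh and A. Thakurta. Differentially private and lazy online convex optimization. COLT, 2023.
\bibitem{AKST24} N. Agarwal, S. Kale, K. Singh and A. Thakurta. Improved differentially private and lazy online convex optimization: lower regret without smoothness requirements. ICML, 2024.
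\bibitem{AS17} N. Agarwal and K. Singh. The price of differential privacy for online learning. ICML, 2017.
\bibitem{AFKT23} H. Asi, V. Feldman, T. Koren and K. Talwar. Private online prediction from experts: separations and faster rates. COLT, 2023.
\bibitem{AKLT24} H. Asi, T. Koren, D. Liu and K. Talwar. Private online learning via lazy algorithms. NeurIPS, 2024.
\bibitem{BCO20} L. P. Barnes, W.-N. Chen and A. \"Ozg\"ur. Fisher information under local differential privacy. IEEE J. Sel. Areas Inf. Theory, 2020.
\bibitem{BFTT19} R. Bassily, V. Feldman, K. Talwar and A. Thakurta. Private stochastic convex optimization with optimal rates. NeurIPS, 2019.
\bibitem{BST14} R. Bassily, A. Smith and A. Thakurta. Private empirical risk minimization: efficient algorithms and tight error bounds. FOCS, 2014.
\bibitem{BJLLS19} S. Bubeck, Q. Jiang, Y. T. Lee, Y. Li and A. Sidford. Complexity of highly parallel non-smooth convex optimization. NeurIPS, 2019.
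\bibitem{BS16} M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC, 2016.
\bibitem{BUV14} M. Bun, J. Ullman and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC, 2014.
\bibitem{CCV24a} T. T. Cai, A. Chakraborty and L. Vuursteen. Optimal federated learning for nonparametric regression with heterogeneous distributed differential privacy constraints. Preprint, 2024.
\bibitem{CCV24b} T. T. Cai, A. Chakraborty and L. Vuursteen. Optimal federated learning for functional mean estimation under heterogeneous privacy constraints. arXiv:2412.18992, 2024.
\bibitem{CWZ23} T. T. Cai, Y. Wang and L. Zhang. Score attack: a lower bound technique for optimal differentially private learning. Preprint, 2023.
\bibitem{CO18} A. Cutkosky and F. Orabona. Black-box reductions for parameter-free online learning in Banach spaces. COLT, 2018.
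\bibitem{DHS11} J. Duchi, E. Hazan and Y. Singer. Adaptive subgradient methods for online learning and stochastic optimization. J. Mach. Learn. Res., 12, 2011.
\bibitem{DMM19} A. Durmus, S. Majewski and B. Miasojedow. Analysis of Langevin Monte Carlo via convex optimization. J. Mach. Learn. Res., 20, 2019.
\bibitem{DMNS06} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC, 2006.
\bibitem{GTU23} A. Ganesh, A. Thakurta and J. Upadhyay. Universality of Langevin diffusion for private optimization, with applications to sampling from Rashomon sets. COLT, 2023.
\bibitem{GLSUZ26} R. Gaucher, E. Linder, A. Smith, J. Ullman and L. Zakynthinou. Dimension-free private mean estimation is impossible without the covariance. arXiv:2611.06615, 2026.
\bibitem{GL95} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. Bernoulli, 1, 1995.
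\bibitem{JKT12} P. Jain, P. Kothari and A. Thakurta. Differentially private online learning. COLT, 2012.
\bibitem{JRSS23} P. Jain, S. Raskhodnikova, S. Sivakumar and A. Smith. The price of differential privacy under continual observation. ICML, 2023.
\bibitem{KMSTTX21} P. Kairouz, B. McMahan, S. Song, O. Thakkar, A. Thakurta and Z. Xu. Practical and private (deep) learning without sampling or shuffling. ICML, 2021.
\bibitem{KMS22} G. Kamath, A. Mouzakis and V. Singhal. New lower bounds for private estimation and a generalized fingerprinting lemma. NeurIPS, 2022.
\bibitem{LY26} B. Li and P. Ye. Private online prediction from experts with small losses. arXiv:2610.29575, 2026.
\bibitem{Nar23} S. Narayanan. Better and simpler lower bounds for differentially private statistical estimation. arXiv:2310.06289, 2023.
\bibitem{RH26} N. Rajaraman and Y. Han. The price of hidden curvature: improved lower bounds for bandit convex optimization. arXiv:2607.18652, 2026.
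\bibitem{San26} A. Sanyal. Private online learning and prediction for Littlestone classes. arXiv:2610.06822, 2026.
\bibitem{ST13} A. Smith and A. Thakurta. (Nearly) optimal algorithms for private online learning in full-information and bandit settings. NeurIPS, 2013.
\bibitem{Tal96} M. Talagrand. Transportation cost for Gaussian and other product measures. Geom. Funct. Anal., 6, 1996.
\end{thebibliography}

\section*{Supplementary Material}

\section{Proofs related to the upper bound}

The published results used in this section are stated in Section~\ref{ssec:aux}.

\subsection{Proof of Lemma~\ref{lem:privacy}}

The decisions are a function of $y_1,\dots,y_N$, and the law of $y_1$ does not depend on the data. Given the earlier iterates, $y_{n+1}$ is Gaussian with mean $z_{n+1}$ and variance at least $2\alpha\tau$ in each coordinate.

Replace one loss in batch $j$ and hold $y_n$ fixed. Then $\nabla\varphi_n(y_n)$ changes by at most $2/(M\Lambda)$ if $n$ is in phase $j$, and does not change otherwise. The term $\alpha\nabla\Phi_n(y_n)$ changes by at most $2\alpha/\Lambda$. Since $\alpha\le1/M$ and $N\alpha^2=1/M$, the squared sensitivities sum to at most
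\[
\frac4{\Lambda^2}\big(M(1/M+\alpha)^2+N\alpha^2\big)\le\frac{20}{M\Lambda^2}.
\]
We also have $B^2\sqrt K\ge B^{3/2}\sqrt T\ge\Delta$, so
\[
\frac{20}{M\Lambda^2}\cdot\frac1{4\alpha\tau}=\frac5{\tau B^2\sqrt K}\le\rho .
\]
Lemma~\ref{lem:cited}(i) applies, and $\rho+2\sqrt{\rho\log(1/\delta)}\le\eps/16+\eps/2\le\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:invariant}}

\paragraph{Bounding the steps.}
Let $U_n=\varphi_n+\alpha(\Phi_n+\frac12\|\cdot\|^2)$, so that $z_{n+1}=y_n-\nabla U_n(y_n)$. At most $N$ of the $\varphi_i$ are nonzero. Hence $\Phi_n$ is Lipschitz with constant $2\alpha N=2\sqrt K$, and
\[
\|\nabla\varphi_n+\alpha\nabla\Phi_n\|\le4\alpha\sqrt K .
\]
Let $y_n^0$ be the iterates obtained from the same $z_1$ and $\xi_n$ when all $\varphi_i$ are zero. Each update contracts $y_n-y_n^0$ by $1-\alpha$ and adds a vector of norm at most $4\alpha\sqrt K$. Thus $\|y_n-y_n^0\|\le4\sqrt K$.

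Moreover $y_n^0\sim\mathcal N(0,\tau s_nI_d)$, where
\[
s_1=1+\frac{2\alpha}{1-\alpha},\qquad s_{n+1}=(1-\alpha)^2s_n+\frac{2\alpha}{1-\alpha}.
\]
As $\alpha\le1/4$, both $s_1$ and the fixed point $2/((1-\alpha)(2-\alpha))$ lie in $[1,2]$. So $s_n\in[1,2]$ for all $n$, and $\E\|y_n^0\|^2\le2d\tau\le2$. It follows that
\[
\big(\E\|\nabla U_n(y_n)\|^2\big)^{1/2}\le\alpha(8\sqrt K+\sqrt2)\le10/M .
\]
Put $\zeta=50/M^2$. Then $\frac12\E\|\nabla U_n(y_n)\|^2\le\zeta$ and $(N+M)\zeta\le25$.

\paragraph{A one-step inequality.}
Since $U_n$ is $\alpha$-strongly convex, all $y,u\in\R^d$ satisfy
\[
\tfrac12\|y-\nabla U_n(y)-u\|^2\le\tfrac{1-\alpha}2\|y-u\|^2+U_n(u)-U_n(y)+\tfrac12\|\nabla U_n(y)\|^2 .
\]
Integrating over an optimal coupling of $p_n$ and $q\in\mathcal Q$ gives
\[
\tfrac12W^2(\nu_{n+1},q)\le\tfrac{1-\alpha}2W^2(p_n,q)+q(U_n)-p_n(U_n)+\zeta .
\]
Write $\mathcal H(q)=\int q\log q$. The measure $p_n$ has a bounded density and a finite second moment, so $p_n\in\mathcal Q$. Lemma~\ref{lem:cited}(ii) with $h=\alpha\tau/(1-\alpha)$ yields
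\[
\tfrac{1-\alpha}2W^2(p_n,q)\le\tfrac{1-\alpha}2W^2(\nu_n,q)+\alpha\tau\big(\mathcal H(q)-\mathcal H(p_n)\big).
\]
The functionals $\tau\KL(q\|\nu_1)$ and $\tau\mathcal H(q)+\frac12q(\|\cdot\|^2)$ differ by a constant. Combining the last two displays therefore gives
\begin{equation}\label{eq:step}
\tfrac12W^2(\nu_{n+1},q)\le\tfrac{1-\alpha}2W^2(\nu_n,q)+\alpha\big(\cE_n(q)-\cE_n(p_n)\big)+(q-p_n)(\varphi_n)+\zeta .
\end{equation}

\paragraph{Induction.}
We show that
\[
\tfrac12W^2(\nu_n,q)\le\cE_n(q)-S_n+(n-1)\zeta\qquad\text{for all }q\in\mathcal Q.
\]
For $n=1$ this is Lemma~\ref{lem:cited}(iii). Suppose that it holds for $n$. Taking $q=p_n$ shows $-\cE_n(p_n)\le-S_n+(n-1)\zeta$. Insert this and the induction hypothesis into \eqref{eq:step}. The result is
\[
\tfrac12W^2(\nu_{n+1},q)\le\cE_n(q)-S_n+(q-p_n)(\varphi_n)+n\zeta=\cE_{n+1}(q)-S_{n+1}+n\zeta .
\]
The lemma follows because $(N+M)\zeta\le25$. \qed

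\subsection{Proof of Lemma~\ref{lem:delay}}

Let $a_n=\cE_n(p_n)-S_n$. By Lemma~\ref{lem:invariant}, $a_n\ge-25$ for $n\le N+M$. For $n\le M$ no loss has been used, so $p_n=\mathcal N(0,\tau s_nI_d)$ and
\[
a_n=\tfrac{d\tau}2(s_n-1-\log s_n)\le1 .
\]
Consequently, for $0\le i\le M$,
\begin{equation}\label{eq:telescope}
\frac1N\sum_{s=1}^N(a_s-a_{s+i})=\frac1N\sum_{s=1}^i(a_s-a_{N+s})\le\frac{26}K .
\end{equation}
Define $\Omega\ge0$ by
\[
\Omega^2=\max_{0\le k\le M}\frac1N\sum_{s=1}^NW^2(p_s,p_{s+k}),
\]
and let $b_{s,i}=(p_s-p_{s+i})(\varphi_{s+i})$. Since $\varphi_{s+i}$ is $2\alpha$-Lipschitz,
\begin{equation}\label{eq:bavg}
\frac1N\sum_{s=1}^Nb_{s,i}\le2\alpha\Omega\qquad(0\le i\le M).
\end{equation}
The definitions of $\cE_n$ and $S_n$ give
\[
\cE_{s+i}(p_s)-\cE_{s+i}(p_{s+i})=a_s-a_{s+i}+\sum_{i'=0}^{i-1}b_{s,i'} .
\]
Also, $W^2(\nu_n,p_n)\le2\alpha d\tau/(1-\alpha)\le1/K$ for every $n$.

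Fix $1\le k\le M$. Apply \eqref{eq:step} with $q=p_s$ for $n=s,\dots,s+k-1$, bound $1-\alpha$ by $1$, and sum:
\[
\tfrac12W^2(\nu_{s+k},p_s)\le\frac1{2K}+\sum_{i=0}^{k-1}\Big(\alpha(a_s-a_{s+i})+\alpha\sum_{i'=0}^{i-1}b_{s,i'}+b_{s,i}\Big)+M\zeta .
\]
Now average over $s$. Using \eqref{eq:telescope}, \eqref{eq:bavg}, $\alpha M=K^{-1/2}\le1$ and $M\zeta=25/(2K)$, we get
\[
\frac1{2N}\sum_{s=1}^NW^2(\nu_{s+k},p_s)\le\frac{39}K+\frac{4\Omega}{\sqrt K}.
\]
Finally, $W^2(p_{s+k},p_s)\le2W^2(\nu_{s+k},p_s)+2/K$. Maximizing over $k$ gives $\Omega^2\le158/K+16\Omega/\sqrt K$, and hence $\Omega\le23/\sqrt K$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

If $T^2\le\Delta$, the learner ignores the data and has regret at most $2T\le2(\Delta T)^{1/3}$. Assume now that $T^2>\Delta$. Privacy is Lemma~\ref{lem:privacy}.

If $x$ is the projection of $y$ onto $\cX$, then $f_t(x)\le f_t(y)+\operatorname{dist}(y,\cX)$. Convexity of $F_j$ and Lemma~\ref{lem:delay} therefore give
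\[
\frac1\Lambda\E\sum_{t=1}^Tf_t(x_t)\le\sum_{s=1}^Np_s(\varphi_{s+M})\le S_{N+M+1}+2\alpha N\cdot\frac{23}{\sqrt K}=S_{N+M+1}+46 .
\]
Fix $u\in\cX$ and take $q=\mathcal N(u,\tau I_d/K)$. The function $\Phi_{N+M+1}$ is $2\sqrt K$-Lipschitz and equals $\Lambda^{-1}\sum_tf_t$ on $\cX$. Thus
\[
q(\Phi_{N+M+1})\le\frac1\Lambda\sum_{t=1}^Tf_t(u)+2,\qquad
\tau\KL(q\|\nu_1)\le\frac{\|u\|^2}2+\frac{d\tau}2\log K\le1 .
\]
With Lemma~\ref{lem:invariant}, we obtain $\Reg_T\le(46+3+25)\Lambda=74\Lambda$. Since $KB\le2T$,
\[
\Lambda\le\sqrt{2TB}\le\sqrt2\,\big(\sqrt T+(\Delta T)^{1/3}\big).
\]
Substituting $\Delta=80\,d\log(eT)\log(1/\delta)/\eps^2$ completes the proof. \qed

\subsection{Auxiliary lemmas}\label{ssec:aux}

\begin{lemma}\label{lem:cited}
The following results are known.
\begin{enumerate}
\item[(i)] \emph{(Gaussian composition \cite{BS16}.)} Consider an algorithm that releases a sequence of vectors, each conditionally Gaussian given the earlier ones, with covariance $\sigma_n^2I_d$ for fixed numbers $\sigma_n$. Suppose that for each pair of neighboring inputs there are numbers $m_n$ that bound the distance between the two $n$-th conditional means for every history, and that $\sum_nm_n^2/(2\sigma_n^2)\le\rho$. Then the algorithm is $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP.
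\item[(ii)] \emph{(Heat step \cite[Lemma 5]{DMM19}.)} Let $\nu,q$ have finite second moments, with $\mathcal H(q)<\infty$. Let $h>0$ and $p=\nu*\mathcal N(0,2hI_d)$. Then
\[
2h\big(\mathcal H(p)-\mathcal H(q)\big)\le W^2(\nu,q)-W^2(p,q).
\]
\item[(iii)] \emph{(Transport inequality \cite{Tal96}.)} If $\nu=\mathcal N(0,\tau I_d)$, then $W^2(\nu,q)\le2\tau\KL(q\|\nu)$ for every $q$.
\end{enumerate}
\end{lemma}

\section{Proofs related to the lower bound}

The random instance is generated independently of the learner's randomness. A lower bound on her average regret therefore holds for some fixed loss sequence. Given the types of the rounds, each $f_t$ is a function of $Y_t$ alone. Hence $O=(x_1,\dots,x_T)$ is $(\eps,\delta)$-DP in any subset of the records when the others are held fixed.

\subsection{Proof of Lemma~\ref{lem:reduction}}

\paragraph{The learner's loss.}
Standard Gaussian tail bounds give $\P(\|Y_t\|>3\sqrt d)\le e^{-cd}$ for both kinds of record. On $\mathbb B$ we have $0\le\tilde f_t\le\gamma+\|Y_t\|/\sqrt d$, and the right side has a bounded second moment. By Cauchy--Schwarz,
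\[
3\,\E f_t(x_t)\ge\E\tilde f_t(x_t)-Ce^{-cd}.
\]
Given the hidden parameters, the type and record of round $t$ are independent of $x_t$. A signal round has probability at least $1/2$, and $\E\|G_tv\|\ge\frac12\sqrt d\,\|v\|$ for every fixed $v$. Apply Jensen's inequality first to the signal record and then to the average over block $j$. This gives
\[
\sum_{t\text{ in block }j}\E\tilde f_t(x_t)\ge\frac B2\,\E(h_j+w_j).
\]
By the hypothesis of the lemma, $3\,\E\sum_tf_t(x_t)\ge KB(\gamma/4-Ce^{-cd})$.

\paragraph{The comparator's loss.}
Let $\mathcal U$ be the subspace of all $x$ such that $Q_kx$ is supported on $I_0$ for every $k\in\cK$. Its dimension $d'$ is at least $d-L^2p\ge d/2$. With $P_{\mathcal U}$ the orthogonal projection onto $\mathcal U$, put
\[
u=\frac1{2\sqrt{Kd}}\,P_{\mathcal U}\sum_{j=1}^K\theta_j .
\]
Condition on the $Q_k$ and the types. Then $4d\|u\|^2\sim\chi^2_{d'}$, so $\E\|u\|\le1/2$ and $\P(\|u\|>1)\le e^{-cd}$.

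In a wall round of type $k$, $\E\tilde f_t(u)\le\E\|DQ_ku\|\le2^{-L}\le1/d$. In a signal round, $\ip{Y_t}{P_{\mathcal U}\sum_j\theta_j}$ is a sum of $d'$ independent products of two centered Gaussians with variances $2$ and $K$ and covariance $1$. Thus $\ip{Y_t}{u}/\sqrt d$ has mean and variance
\[
\frac{d'}{2d\sqrt K}\ge\gamma\qquad\text{and}\qquad\frac{d'(2K+1)}{4d^2K}\le\frac1d .
\]
Hence $\E\tilde f_t(u)\le d^{-1/2}$ in every round. The point $u^*=u\one\{\|u\|\le1\}$ lies in $\mathbb B$ and satisfies $3\,\E f_t(u^*)\le d^{-1/2}+e^{-cd}$.

\paragraph{Combining the bounds.}
Since $K\le d^{2/3}$, we have $\gamma\ge d^{-1/3}/4$. For $d\ge d_0$, three times the expected regret is therefore at least $KB\gamma/8$. As $KB\ge T/2$, this is at least $T/(64\sqrt K)$. \qed

\subsection{Proof of Lemma~\ref{lem:contraction}}

We follow the argument of \cite{CCV24a,CCV24b}. Fix $i$, and let $O'$ be the output when $Y_i$ is replaced by an independent copy. Put $X=\ip{\psi(O)}{S_i}$ and $X'=\ip{\psi(O')}{S_i}$. Since $O'$ is independent of $S_i$, we have $\E X'=0$ and $\E (X')^2\le\lambda$. Hence $\E X'_+=\E X'_-\le\sqrt\lambda/2$.

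Applying privacy conditionally on all the records and the copy gives, for $t>0$,
\[
\P(X>t)\le e^\eps\P(X'>t)+\delta,\qquad \P(X<-t)\ge e^{-\eps}\P(X'<-t)-\delta .
\]
Integrate both inequalities over $0<t<t_0$. Both $|X|$ and $|X'|$ are at most $\|S_i\|$, so each omitted tail integral is at most
\[
\E(\|S_i\|-t_0)_+\le\frac{\E\|S_i\|^2}{4t_0}\le\frac{r\lambda}{4t_0}.
\]
Therefore
\[
\E X\le\sinh(\eps)\sqrt\lambda+2\delta t_0+\frac{r\lambda}{2t_0}.
\]
With $t_0=r\sqrt\lambda/(2\eps)$, the right side is at most $4\eps\sqrt\lambda$. Sum over $i$, and repeat the argument for $-\psi$. \qed

\subsection{Proof of Lemma~\ref{lem:walls}}

Fix $k\in\cK$ and write $Q=Q_k$. Let $\varsigma_1\ge\varsigma_2\ge\cdots$ be the singular values of $V$, and put $t_k=3L^{3/2}/(\beta k)$. If $\varsigma_k>t_k$, let $\Pi$ be the projection onto the top $k$ left singular vectors of $V$, with ties broken measurably. Otherwise let $\Pi=0$. Then $\Pi$ is a function of $O$ and $\eta=(\eta_1,\dots,\eta_K)$. Define
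\[
R=Q\Pi Q^\top,\qquad \mu_l=\frac1{|I_l|}\sum_{a\in I_l}\E R_{aa}\quad(0\le l\le L).
\]
Note that $\|R\|_F\le\sqrt k$. We first bound $|\mu_l-\mu_{l-1}|$ for a fixed $l\ge1$.

\paragraph{The van Trees identity.}
Condition on the types of all rounds, on all hidden parameters other than $Q$, and on all records not of type $k$. We do not condition on the $\omega_j$. The matrix $Q$ is still Haar distributed. Let $m$ be the number of rounds of type $k$.

Given $Q$, the records of type $k$ have a joint density proportional to
\[
\exp\Big(-\frac12\sum_t\|Y_tQ^\top D^{-1}\|_F^2\Big),
\]
with a normalizing constant that does not depend on $Q$. The law of $O$ given these records does not depend on $Q$. Given $O$, $Q$ and the records, the $\eta_j$ are independent Bernoulli variables with means $g_j=\gamma^2/(\gamma^2+w_j^2)$, which depend only on $(O,Q)$.

For $(a,b)\in I_{l-1}\times I_l$, let $A=e_ae_b^\top-e_be_a^\top$. Let $\partial_{ab}$ denote the derivative at $s=0$ along $s\mapsto e^{sA}Q$, with the records, $O$ and $\eta$ held fixed. Then
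\[
\partial_{ab}R_{ab}=(AR-RA)_{ab}=R_{bb}-R_{aa}.
\]
Let $S_{ab}$ be the derivative of the log-density of the records, and $S'_{ab}$ the derivative of the log-probability of $\eta$. By invariance of Haar measure, the derivative of the function $Q\mapsto\E[R_{ab}\mid Q]$ has mean zero. Differentiating under the integral and summing over $(a,b)\in I_{l-1}\times I_l$ gives
\begin{equation}\label{eq:vantrees}
\E\sum_{a,b}(R_{bb}-R_{aa})=-\E\sum_{a,b}R_{ab}S_{ab}-\E\sum_{a,b}R_{ab}S'_{ab}.
\end{equation}
The differentiation is justified because the density has Gaussian tails uniformly in $Q$ and, as computed next, $S$ is quadratic in the records and $S'$ is bounded.

\paragraph{The score of the records.}
Using $Y_t=G_tDQ$ and $DAD^{-1}=\frac12e_ae_b^\top-2e_be_a^\top$, we find
\[
S_{ab}=\sum_t\Tr\big(G_t^\top G_t\,DAD^{-1}\big)=-\frac32\sum_t(G_t^\top G_t)_{ab}.
\]
The sets $I_{l-1}$ and $I_l$ are disjoint. So for each $t$ the variables $(G_t^\top G_t)_{ab}$ are centered and uncorrelated, each with variance $d$.

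Conditionally on $Q$, apply Lemma~\ref{lem:contraction} with $r\le d^2$, $\lambda=9d/4$ and $\psi(O)=k^{-1/2}\big(\E[R_{ab}\mid O,Q]\big)_{a,b}$. Since $\eta$ is independent of the records given $(O,Q)$, this yields
\[
\Big|\E\sum_{a,b}R_{ab}S_{ab}\Big|\le6\eps m\sqrt{kd}.
\]

\paragraph{The score of the selection.}
Blocks with $\bar x_j=0$ contribute nothing. For any other block, put $z=DQ\bar x_j\neq0$. Then $\partial_{ab}\|z\|=-\frac32z_az_b/\|z\|$, and so
\[
\sum_{a,b}(\partial_{ab}w_j)^2\le\frac9{16}\pi_k^2\|z\|^2\le w_j^2 .
\]
The score of the Bernoulli variables is $S'_{ab}=-2\sum_j(\eta_j-g_j)\,\partial_{ab}\log w_j$. By conditional independence and $4g_j(1-g_j)\le1$, we get $\E\sum_{a,b}(S'_{ab})^2\le K$. Cauchy--Schwarz gives
\[
\Big|\E\sum_{a,b}R_{ab}S'_{ab}\Big|\le\sqrt{kK}.
\]

\paragraph{Comparing the levels.}
Now remove the conditioning in \eqref{eq:vantrees}. We have $\E m\le\pi_kT=c_1\sqrt{kd}/(\eps L^6)$. For $d\ge d_0$, we also have $\sqrt K\le d^{1/3}\le c_1d/L^6$ and $|I_0|\ge p\ge d/(4L^2)$. Thus
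\[
|I_{l-1}||I_l|\,|\mu_l-\mu_{l-1}|\le\frac{7c_1kd}{L^6},
\qquad\text{and hence}\qquad
|\mu_l-\mu_{l-1}|\le\frac{112c_1k}{dL^2}=\frac k{20dL^2}.
\]
The average of the $\mu_l$ with weights $|I_l|/d$ is $\E\Tr\Pi/d=k\,\P(\varsigma_k>t_k)/d$. Therefore
\begin{equation}\label{eq:mulower}
\mu_L\ge\frac kd\Big(\P(\varsigma_k>t_k)-\frac1{20L}\Big).
\end{equation}

\paragraph{Bounding the singular values.}
Let $P$ be the coordinate projection onto $I_L$. Since $D$ equals one on $I_L$, we have $\|PQv_j\|\le\eta_jw_j/\pi_k$. Also $VV^\top\succeq t_k^2\Pi$. By \eqref{eq:selfacts},
\[
t_k^2\,p\,\mu_L\le\E\|PQV\|_F^2\le\frac{K\gamma^2}{\pi_k^2}=\frac1{16\beta^2k}.
\]
Together with \eqref{eq:mulower} and $p\ge d/(4L^2)$, this gives
\[
\P(\varsigma_k>t_k)\le\frac1{20L}+\frac{L^2}{4\beta^2k^2t_k^2}=\frac1{20L}+\frac1{36L}\le\frac1{10L}.
\]
So with probability at least $9/10$, we have $\varsigma_k\le t_k$ for all $k\in\cK$. On this event, grouping the singular values with indices in $[k,2k)$ gives
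\[
\|V\|_*\le\sum_{k\in\cK}kt_k\le3L^{5/2}/\beta .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:signals}}

\paragraph{The van Trees bound for a signal.}
Let $\psi$ be any function of $O$, the $Q_k$ and the $\omega_i$ with $\|\psi\|\le1$. We claim that
\begin{equation}\label{eq:signalscore}
\E\ip{\theta_j}{\psi}\le4\eps B .
\end{equation}
Condition on the types, the $\omega_i$, all hidden parameters other than $\theta_j$, and all records other than the $m\le B$ signal records of block $j$. The posterior mean of $\theta_j$ given these $m$ records is $\sum_tY_t/(m+1)$. Hence $\theta_j-\sum_t(Y_t-\theta_j)$ has conditional mean zero given them. Since $\psi$ depends on $\theta_j$ only through these records,
\[
\E\ip{\theta_j}{\psi}=\E\Big\langle\psi,\sum_t(Y_t-\theta_j)\Big\rangle .
\]
Now apply Lemma~\ref{lem:contraction} conditionally on $\theta_j$, with $r=d$ and $\lambda=1$. This proves \eqref{eq:signalscore}.

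\paragraph{Most columns are close to earlier ones.}
We use the standard log-determinant potential and the trace potential of \cite{DHS11}. Put
\[
s=\frac{20\Gamma}K,\qquad M_j=\sum_{i<j}v_iv_i^\top,\qquad H_j=(s^2I_d+M_j)^{1/2}.
\]
The sequence $\Tr M_j^{1/2}$ is nondecreasing and ends at $\Tr M_{K+1}^{1/2}=\|V\|_*$. Define the events
\[
E_j=\big\{\Tr M_{j+1}^{1/2}\le\Gamma,\ \ v_j^\top H_j^{-2}v_j\le1\big\}.
\]
Each $j$ with $v_j^\top H_j^{-2}v_j>1$ at least doubles $\det H_j^2$. The number of such $j$ is therefore at most
\[
\sum_i\log_2(1+\varsigma_i^2/s^2)\le2\|V\|_*/s,
\]
where the $\varsigma_i$ are the singular values of $V$. When $\|V\|_*\le\Gamma$, this is at most $K/10$. Hence
\begin{equation}\label{eq:badblocks}
\sum_{j=1}^K\P(E_j^c)\le K/5 .
\end{equation}

On $E_j$ we have $H_{j+1}^2\preceq2H_j^2$. Operator monotonicity of the square root then gives $H_j^{-1}\preceq\sqrt2H_{j+1}^{-1}$. Concavity of $X\mapsto\Tr X^{1/2}$ gives $v_j^\top H_{j+1}^{-1}v_j\le2(\Tr H_{j+1}-\Tr H_j)$. Sum up to the last $j$ for which $E_j$ holds, and use $\Tr H_{j+1}-sd\le\Tr M_{j+1}^{1/2}$. We obtain
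\begin{equation}\label{eq:potential}
\sum_{j=1}^K\one_{E_j}v_j^\top H_j^{-1}v_j\le3\Gamma .
\end{equation}

\paragraph{Bounding the correlation with the signals.}
Decompose $v_j=s^2H_j^{-2}v_j+M_jH_j^{-2}v_j$. On $E_j$ the first part has norm at most $s\|H_j^{-1}v_j\|\le s$. By \eqref{eq:signalscore},
\[
\sum_j\E\,\one_{E_j}\ip{\theta_j}{s^2H_j^{-2}v_j}\le4Ks\eps B=80\Gamma\eps B .
\]
For the second part, write $\ip{\theta_j}{M_jH_j^{-2}v_j}=\ip{H_j^{-3/2}M_j\theta_j}{H_j^{-1/2}v_j}$. The learner acts online, so $\theta_j$ is independent of $M_j$. Hence
\[
\E\big[\|H_j^{-3/2}M_j\theta_j\|^2\bigm|M_j\big]=\Tr(M_j^2H_j^{-3})\le\Tr M_j^{1/2}.
\]
Since $E_j\subseteq\{\Tr M_j^{1/2}\le\Gamma\}$, it follows that $\E\,\one_{E_j}\|H_j^{-3/2}M_j\theta_j\|^2\le\Gamma$. By Cauchy--Schwarz and \eqref{eq:potential}, the second parts contribute at most $\sqrt{K\Gamma\cdot3\Gamma}$ in total. Therefore
\begin{equation}\label{eq:corr}
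\sum_{j=1}^K\E\,\one_{E_j}\ip{\theta_j}{v_j}\le\Gamma\,(80\eps B+2\sqrt K).
\end{equation}

\paragraph{Combining the bounds.}
By the definition of $h_j$,
\[
\one_{E_j}\ip{\theta_j}{v_j}/\sqrt d\ \ge\ \one_{E_j}\eta_j(\gamma-h_j)\ \ge\ \gamma-\gamma\one_{E_j^c}-\gamma(1-\eta_j)-h_j .
\]
Take expectations and sum over $j$. The lemma follows from \eqref{eq:selfacts}, \eqref{eq:badblocks} and \eqref{eq:corr}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{ssec:prooflower}

Choose universal constants $C_2\ge1$ and $0<c_2\le1$ such that
\[
\frac{240}{c_1C_2^{3/2}}+\frac{6c_2}{c_1}\le\frac3{40},
\]
and then take $d_0$ sufficiently large. Recall that $\kappa=\eps T/\sqrt d$.

\paragraph{The main range, $1\le\kappa\le c_2\sqrt d/L^9$.}
Take $K=\lceil C_2L^6\kappa^{4/3}\rceil$ and $\beta=c_1/(\kappa L^6)$. These parameters are admissible for $d\ge d_0$, because
\begin{gather*}
K\le2C_2d^{2/3}/L^6\le d^{2/3},\qquad K\le2C_2L^6d^{1/6}\kappa\le\kappa\sqrt d\le T,\\
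\sum_{k\in\cK}\pi_k\le4\beta\sqrt K\le4c_1\sqrt{2C_2}/L^3\le1/2 .
\end{gather*}
By Lemma~\ref{lem:walls}, we may apply Lemma~\ref{lem:signals} with $\Gamma=3L^{5/2}/\beta\le3\kappa L^9/c_1$. Since $\eps B\le\kappa\sqrt d/K$,
\[
\frac{\Gamma(80\eps B+2\sqrt K)}{\sqrt d}\le\sqrt K\Big(\frac{80\Gamma\kappa}{K^{3/2}}+\frac{2\Gamma}{\sqrt d}\Big)\le\frac3{40}\sqrt K=\frac3{10}K\gamma .
\]
Thus $\sum_j\E(h_j+w_j)\ge K\gamma/2$ for every private learner. Lemma~\ref{lem:reduction} gives
\begin{equation}\label{eq:mainrange}
\cR_T\ge\frac T{192\sqrt K}\ge\frac c{L^3}\Big(\frac{dT}{\eps^2}\Big)^{1/3}.
\end{equation}

\paragraph{Long horizons, $\kappa>c_2\sqrt d/L^9$.}
For $d\ge d_0$, the horizon $T'=\lfloor c_2d/(\eps L^9)\rfloor\le T$ lies in the main range. Monotonicity and \eqref{eq:mainrange} give
\[
\cR_T\ge\cR_{T'}\ge\frac{c\,d^{2/3}}{\eps L^6}.
\]

\paragraph{Short horizons, $\kappa<1$.}
Suppose first that $\kappa\le1/32$. Take $K=1$ and $\beta=0$, so that there are no walls and $\gamma=1/4$. Inequality \eqref{eq:signalscore} with $\psi=\bar x_1$ gives $\E h_1\ge\gamma-4\kappa\ge\gamma/2$. Hence $\cR_T\ge T/192$ by Lemma~\ref{lem:reduction}. If $1/32<\kappa<1$, apply this to $T'=\lfloor\sqrt d/(32\eps)\rfloor\ge T/64$ and use monotonicity to get $\cR_T\ge cT$.

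Since $L\le C\log d$, the three cases prove the theorem. \qed

\end{document}
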